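\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ul}{\underline{u}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-quadratic entire self-shrinking solutions]{Non-quadratic entire self-shrinking solutions to K\"ahler--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\ge2$ the equation
\[
\ln\det u_{i\bar j}=\frac12 Z\cdot Du-u
\]
has entire smooth strictly plurisubharmonic solutions on $\C^n$ which are not quadratic polynomials. Hence the rigidity theorem of Huang--Wang and Ding--Xin for convex solutions of the real equation extends to the complex equation only when $n=1$, and the completeness assumption in the theorem of Drugan--Lu--Yuan cannot be removed.
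\end{abstract}

\maketitle

\section{Introduction}

By the theorems of J\"orgens \cite{J}, Calabi \cite{C} and Pogorelov \cite{P}, entire convex solutions of $\det D^2u=1$ are quadratic polynomials. The analogous problem for self-shrinkers concerns the equation
\begin{equation}\label{real}
\ln\det D^2u=\frac12x\cdot Du-u,\qquad x\in\mathbb R^n,
\end{equation}
which describes spacelike self-shrinking solutions to Lagrangian mean curvature flow in pseudo-Euclidean space. Huang and Wang \cite{HW} and Chau, Chen and Yuan \cite{CCY} showed that an entire strictly convex solution is quadratic if $D^2u$ has a suitable inverse quadratic lower bound at infinity. Ding and Xin \cite{DX} removed this assumption.

Equation (\ref{real}) is the special case, for functions of $2\Re Z$, of
\begin{equation}\label{cx}
\ln\det u_{i\bar j}=\frac12Z\cdot Du-u,\qquad Z\in\C^n=\mathbb R^{2n}.
\end{equation}
If $u$ solves (\ref{cx}), then $U(Z,t)=-t\,u(Z/\sqrt{-t})$ solves $U_t=\ln\det U_{i\bar j}$, the potential equation of K\"ahler--Ricci flow. An entire smooth strictly plurisubharmonic solution of (\ref{cx}) is known to be quadratic if $u_{i\bar j}$ has a suitable inverse quadratic lower bound \cite{CCY}, if the metric $u_{i\bar j}$ is complete (Drugan, Lu and Yuan \cite{DLY}), or if $n=1$ (W. Wang \cite{W1}). W. Wang also treated convex solutions \cite{W2} and $S^1$-symmetric ones (see \cite{PW}). The remaining question is whether the conclusion holds with no assumption when $n\ge2$. It is recorded as open by Pan and Wang \cite{PW}, who prove the corresponding statement for the $J$-equation. We answer it in the negative.

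\begin{theorem}\label{t1}
For every $n\ge2$, equation (\ref{cx}) has an entire smooth strictly plurisubharmonic solution which is not a quadratic polynomial.
\end{theorem}

Together with \cite{W1}, this settles the problem in all dimensions.

\begin{corollary}
The Bernstein property holds for (\ref{cx}) if and only if $n=1$.
\end{corollary}

Theorem \ref{t1} follows from a more precise result. Throughout, $\Delta=\sum\partial_i\partial_{\bar i}$.

\begin{theorem}\label{t2}
There are four complex lines through the origin of $\C^2$ and a constant $C$ such that, for all small $\delta>0$, equation (\ref{cx}) has a smooth strictly plurisubharmonic solution $u_\delta$ on $\C^2$ with
\[
-C(1+|Z|^2)\le u_\delta\le|Z|^2+C\delta(1+|Z|^2),\qquad \sup_{B_C}\Delta u_\delta\ge\frac1{C\delta}.
\]
As $\delta\to0$, $u_\delta\to|Z|^2$ in $C^2_{loc}$ away from the four lines.
\end{theorem}

\begin{rem}
By \cite{DLY} the metrics $(u_\delta)_{i\bar j}$ are incomplete. They are shrinking K\"ahler--Ricci solitons and are not Ricci flat, since their scalar curvature is $-\frac12Z\cdot D\ln\det(u_\delta)_{i\bar j}$, and a solution with constant determinant is quadratic.
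\end{rem}

The idea is as follows. For a solution on $\C^2$, the linearized operator maps $u-|Z|^2$ to $N=\Delta u-2-\ln\det u_{i\bar j}\ge0$. So $N$ must be orthogonal to $|Z|^2-2$ in Gaussian measure. Near a line $\{w=0\}$ with coordinate $z$, we arrange that $u\approx|Z|^2+\delta\nu(\Re z)\ln|w|^2$ with $\nu$ convex. Then $N$ is close to a measure on the line, and a suitable $\nu$ makes it orthogonal to $|Z|^2-2$. The pole is only apparent: for exponentially small $w$, the solution is smooth and almost harmonic along curves $w=e^{-cz/\delta}$. It is held down by boundary data which recede to infinity along these curves. For this we must know $u$ on the imaginary axis of the line up to a sublinear error, and we achieve that by letting a quadratic model vary slowly along the axis.

Our tools are a Lyapunov--Schmidt type reduction, Legendre transforms as used in toric K\"ahler geometry, Guan's existence theorem \cite{G}, the small perturbation theorem of Savin \cite{S} and Y. Wang \cite{YW1}, and Yau's second order estimate \cite{Y} with a barrier in the manner of Tsuji \cite{T}.

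The paper is organized as follows. Section 2 sets up the model and a modified equation. In Section 3 we construct a subsolution, and in Section 4 we solve the modified equation on large balls. In Section 5 a fixed point and a blow-up argument remove the modification. In Section 6 we derive second order estimates and prove the theorems.

\section{The model along four complex lines}

Let $n=2$ and $Z=(z,w)$, $z=x+iy$. Denote
\[
X=\tfrac12Z\cdot D,\qquad E[u]=\ln\det u_{i\bar j}-Xu+u,\qquad L=\Delta-X+1,
\]
and $u_0=|Z|^2$, $q=y^2-x^2$, $\langle z\rangle=2+|z|$. We first record a regularity result. Its norms treat $Z$ and $t$ alike.

\begin{lemma}\label{small}
Let $u_0+V$ be strictly plurisubharmonic in $Z$, and let $V$ be a classical solution of $V_t=\ln\det(\delta_{ij}+V_{i\bar j})-cV+f$ in $B_r\times(-r^2,0]$, with $\|c\|_{C^{3,1}}\le C$. If $\eta'=\|V\|_{L^\infty}+\|f\|_{C^{3,1}}$ is small, depending on $r$ and $C$, then $\|V\|_{C^{3,1/2}}\le C'\eta'$ in the cylinder of half the size.
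\end{lemma}

\begin{proof}
The implicit function theorem gives a solution of size $O(\eta')$ in a slightly smaller cylinder. By \cite[Corollary 1.2]{YW1}, any solution uniformly close to it is $C^2$-close to it and bounded in parabolic $C^{2,\alpha}$ in the interior. Now apply Schauder estimates to the equation and its derivatives.
\end{proof}

Let $\zeta=e^{2\pi i/3}$, $e_0=(1,0)$ and $e_j=\frac{i}{\sqrt3}(1,\sqrt2\zeta^j)$ for $j=1,2,3$. Let $G$ be the finite group of unitary and anti-unitary maps preserving $\{\pm e_0,\dots,\pm e_3\}$. It contains $-1$, complex conjugation, and $(z,w)\mapsto(z,\zeta w)$. It also contains the unitary map which fixes $e_3$ and multiplies $e_3^\perp$ by $\zeta$; this map sends $e_0\mapsto e_2\mapsto-e_1\mapsto e_0$. Thus $G$ permutes the four lines $\C e_j$ transitively, and the invariant polynomials of degree at most two are spanned by $1$ and $H=|Z|^2-2$. All our functions are $G$-invariant, so we describe them near $\C e_0$ only.

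On a cross-section $\{y=\mathrm{const}\}=\mathbb R\times\C$, invariant functions are unchanged by $w\mapsto\zeta w$ and $(x,w)\mapsto(-x,-\bar w)$. The polynomials of degree at most two with these symmetries are spanned by
\[
H_0=1,\qquad H_1=2x^2-1,\qquad H_2=|w|^2-1.
\]
Put $L'=\frac14\partial_x^2+\partial_w\partial_{\bar w}-\frac12(x,w)\cdot D+1$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the probability measure proportional to $e^{-|Z|^2}$ on $\C^2$, or to $e^{-x^2-|w|^2}$ on a cross-section. Both $L$ and $L'$ have the eigenvalue $1-k/2$ on Hermite polynomials of degree $k$.

Choose smooth even convex functions $\nu_0,\nu_1$ which vanish on an interval $[-p_0,p_0]$, have the form $cp^2+c'$ with $c>0$ for large $|p|$, and satisfy
\begin{equation}\label{sign}
I(\nu_0)<0<I(\nu_1),\qquad I(\nu):=\int_{\mathbb R}\nu(x)\big(x^2-\tfrac32\big)e^{-x^2}dx.
\end{equation}
This is possible: $I(|x|)=-\frac12$, so we may let $\nu_0$ approximate $|x|$, and we let $\nu_1$ vanish on $[-2,2]$. For $\lambda\in[0,1]$ put $\nu=(1-\lambda)\nu_0+\lambda\nu_1$. Then $\nu''$ and $\nu-\frac12p\nu'$ are bounded.

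We use constants $K,R_1,r_0^{-1},K_1,\Lambda$, which are chosen large in this order in Sections 2--4. They do not depend on the further parameters
\[
Y\ge10R_1,\qquad 0<\delta\le\eta\ll1,\qquad R\ge1/\delta.
\]
Constants $C,c$ are independent of $Y,\delta,\eta,R,\lambda$ unless we say otherwise.

Put $r_1=p_0/5$ and
\[
\Omega=\{|w|<|z|/4,\ |z|>r_1/2\},\qquad \Omega'=\{|w|<|z|/8,\ |z|>r_1\}.
\]
The four images of $\overline\Omega$ under $G$ are disjoint. Let $S=B_{R_1}\cup G\{x^2+|w|^2\le4K\}$. Fix a smooth $\chi^\circ:\C^2\to[0,1]$ such that
\begin{itemize}
\item $\chi^\circ=1$ on $S\setminus G\{|w|<2r_0,\ |z|>2r_1\}$;
\item $\chi^\circ=0$ on $\{|w|\le r_0,\ |z|\ge3r_1\}$ and at distance $\ge1$ from $S$;
\item $\chi^\circ$ equals a function $\chi'(x,w)$ on $\Omega\cap\{|y|\ge2R_1\}$.
\end{itemize}
Let $0\le\chi_0\le\chi^\circ$ be smooth, equal to $\chi^\circ$ on $B_{R_1}$, and supported in $B_{R_1+1}$. Define
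\[
c_0[W]=2(\chi_0W,1),\qquad c_1[W]=\frac{2(\chi_0W,H)}{\|H\|^2},\qquad m_j[V]=\frac{2(\chi'V,H_j)}{\|H_j\|^2}.
\]

\begin{lemma}\label{coer}
For $0\le\sigma\le1$ and invariant $W,V$ in the domains of $L,L'$,
\begin{align*}
\big(LW-\Lambda(1-\sigma)\chi^\circ W-\sigma c_0[W]-\sigma c_1[W]\chi_0H,\ W\big)&\le-\tfrac14\|W\|^2,\\
\big(L'V-\Lambda(1-\sigma)\chi'V-\sigma\textstyle\sum m_j[V]H_j,\ V\big)&\le-\tfrac14\|V\|^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the invariant polynomials of degree at most two. Then $(L'V,V)\le\|\Pi V\|^2-\frac12\|V-\Pi V\|^2$. For $K$ and $r_0^{-1}$ large, $(1-\chi')\Pi$ has small norm. Hence $\sum m_j[V](H_j,V)$ and $\Lambda(\chi'V,V)\ge4\|\Pi(\chi'V)\|^2$ are both at least $2\|\Pi V\|^2-\frac14\|V\|^2$. This gives the second inequality, and the first is proved in the same way.
\end{proof}

Let $\mathcal K$ be an invariant compact neighborhood of $\operatorname{supp}\chi^\circ\cap\overline B_{R/2}$, with smooth boundary and within distance $r_0/2$ of that set. A \emph{datum} is a pair $(v,\lambda)$, where $\lambda\in[0,1]$ and $v\in C^{2,1}(\mathcal K)$ is invariant with
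\[
\|v\|_*:=\max_{i+|\beta|\le3}\ \sup_{\mathcal K}|X^iD^\beta v|\le\eta.
\]
Fix smooth functions $\omega,\theta,\varsigma$ with values in $[0,1]$ as follows. The function $\omega$ of $|Z|/R$ is $1$ on $B_{R/4}$ and $0$ outside $B_{R/2}$. Next, $\theta=1$ on $(-\infty,\frac14]$ and $\theta=0$ on $[\frac12,\infty)$. Finally, $\varsigma=0$ on $[0,1]$ and $\varsigma=1$ on $[2,\infty)$.

Let a dot denote $\frac12y\partial_y$. Given a datum, define even functions of $y$ by
\begin{gather*}
m_j(y)=\varsigma(|y|/Y)\,\theta(a_1(y))\,m_j[(\omega v)(\cdot,y)],\\
\dot a_1=m_1,\qquad\dot a_2=m_2,\qquad a_1(0)=a_2(0)=0,
\end{gather*}
and put
\[
\kappa=1+2\int_0^\infty m_0(r)r^{-3}dr,\qquad\beta(y)=-2y^2\int_{|y|}^\infty m_0(r)r^{-3}dr.
\]
Then $\dot\beta-\beta=m_0$, $a_1\le\frac12$ and $|\kappa-1|\le C\eta Y^{-2}$. The functions $\beta$, $m_j$ and their first three dot derivatives are bounded by $C\eta$. Here $C$ is an absolute constant.

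In $\Omega$ we set $\hat x=e^{a_1/2}x$, $\hat w=e^{a_2/2}w$, $Q=\hat x^2+|\hat w|^2$, and
\[
u^*=\kappa q+\beta-a_1-a_2+(1+\kappa)\hat x^2+|\hat w|^2.
\]
Note that $u^*=u_0$ for $|y|\le Y$. In $\Omega\cap\{|y|\ge Y\}$ put $\chi=\chi'(\hat x,\hat w)$, and on its support put $\tilde v=\theta(a_1)(\omega v)(\hat x+iy,\hat w)$. Outside the images of this set put $\chi=\chi^\circ$, $\tilde v=\omega v$ and $u^*=u_0$. With $c_j=c_j[v]$, the modified equation will be $E[u]=F(Z,u)$, where
\begin{equation}\label{F}
F(Z,u)=\Lambda\chi\,(u-u^*-\tilde v)+c_0+c_1\chi_0H.
\end{equation}

Let $\mathcal L=e^{-a_1}\partial_z\partial_{\bar z}+e^{-a_2}\partial_w\partial_{\bar w}-X+1$. For strictly plurisubharmonic $u$ put
\[
N=e^{-a_1}u_{z\bar z}+e^{-a_2}u_{w\bar w}-2-\ln\big(e^{-a_1-a_2}\det u_{i\bar j}\big)\ge0.
\]
Differentiating $u^*$, we find in $\Omega$
\begin{equation}\label{lin}
\begin{split}
\mathcal L(u-u^*)=E[u]+N&+\sum m_jH_j(\hat x,\hat w)-\frac{\kappa-1}2\\
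&+O\Big(\eta^2+\frac{\eta}{Y+|y|}\Big)(1+Q).
\end{split}
\end{equation}
Likewise $L(u-u_0)=E[u]+N$ on $\C^2$, when $N$ is formed with $a_1=a_2=0$.

\section{A subsolution with thin wells}

\begin{lemma}\label{sub}
There is a continuous plurisubharmonic function $\ul$ on $\C^2$, depending continuously on the datum, such that
\begin{equation}\label{subineq}
E[\ul]\ge F(Z,\ul)+\eta,\qquad E[\ul]\ge-1
\end{equation}
in the viscosity sense. Moreover, $u=\ul$ satisfies
\begin{align}
&u\le u_0+C\eta(1+|Z|^2)\quad\text{everywhere},\label{b1}\\
&u\ge u_0-C\eta(1+|Z|^2)\quad\text{outside }G\{|w|<|z|/16,\ |z|>4r_1\},\label{b2}\\
&\delta\nu(e^{a_1}x)\ln|\hat w|^2-C\eta(1+Q)^3\le u-u^*\le C\eta(1+Q)^2\quad\text{in }\Omega,\label{b3}\\
&u\ge\kappa q+4p_0|x|-C\langle z\rangle^{1/4}\quad\text{in }\Omega.\label{b4}
\end{align}
\end{lemma}

\begin{proof}
For $\Re z\ge0$ and $k=1,2$ define the holomorphic functions
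\[
\alpha_k(z)=\int_0^\infty a_k'(r)\frac{z}{r+z}\,dr.
\]
Since $|ra_k'|\le C\eta$, $a_k'=0$ on $[0,1]$, and $|r+z|\ge\max(r,|z|)$, we have
\begin{equation}\label{alpha}
|\alpha_k(z)-a_k(|z|)|\le C\eta,\qquad|\alpha_k^{(j)}(z)|\le C\eta\langle z\rangle^{-j}\quad(j=1,2).
\end{equation}
Let $\epsilon=K_1\eta$ and $\epsilon'=\epsilon/K^2$, where $K_1\ge K^3$. For parameters $p,\tau\ge0$ put
\[
\rho^2=K+p^2+\tau,\quad\ell_k=\Re\alpha_k(z/\rho),\quad A=\Re e^{-\alpha_1(z/\rho)},\quad s=\ln|w|^2+\ell_2.
\]
Then $A=e^{-\ell_1}(1+O(\eta))$ and $\frac12\le A\le C(1+|z|/\rho)^{C\eta}$. For $x\ge0$ define
\begin{align*}
\Gamma&=\epsilon+\epsilon\rho^{-2}\Re\big(\tau+p^2e^{-\alpha_1(z/\rho)}\big)^2+\epsilon'\tau\ln(\tau/\rho^2)-\epsilon'\rho p,\\
\Phi&=\kappa q+4px-2p^2A-\ell_1-\ell_2+\delta\nu(p)(s-\ln\rho^2)+\tau(s+1-\ln\tau)-\Gamma.
\end{align*}
For fixed $(p,\tau)$, $\Phi$ is pluriharmonic where $w\ne0$. Let $\ul_1=\sup_{p,\tau}\Phi$, extended evenly in $x$.

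\emph{Step 1: bounds.} In this step the constants may depend on $K$, but not on the later constants. We have $\Gamma\ge\epsilon\rho^2/(4K)$ and
\[
4px-2p^2A\le2x^2/A,\qquad\tau(s+1-\ln\tau)\le e^s,\qquad\nu(p)(s-\ln\rho^2)\le Ce^s.
\]
By (\ref{alpha}), $|\ell_k-a_k(y)|\le C\eta\ln(\rho(2+Q))$. Also $r^{C\eta}\le1+C'\eta r^{1/4}$ for $r\ge1$. Hence $\Phi\le u^*+C\eta((1+Q)^2+\rho^2)-\Gamma$. For $K_1$ large, the supremum is therefore attained in a locally uniformly bounded set of parameters, $\ul_1$ is continuous, and
\begin{equation}\label{up1}
\ul_1\le u^*+C\eta(1+Q)^2-\epsilon/8.
\end{equation}
Next, $|\ell_k|$ and $1-A$ are at most $C\eta\ln(2+|z|/\rho)$, and $\rho^2\ln(2+|z|/\rho)\le C(\rho^2+|z|^2)$. This gives
\[
\Phi\le u_0-2(x-p)^2-(|w|-\sqrt\tau)^2+C\eta(|Z|^2+\rho^2)-\Gamma,
\]
and so
\begin{equation}\label{up2}
\ul_1\le u_0+C\eta|Z|^2-c\epsilon(1+x^2+|w|^2).
\end{equation}
The choice $(p,\tau)=(x,|w|^2)$ shows that
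\begin{equation}\label{low}
\ul_1\ge u_0-C\epsilon(1+|Z|^2)\quad\text{if }|w|\ge|z|/16\text{ or }|z|\le4r_1.
\end{equation}
Once $K_1$ is fixed, the choices $(e^{a_1}x,|\hat w|^2)$ and $(p_0,0)$ give the lower bounds in (\ref{b3}) and (\ref{b4}) for $\ul_1$.

\emph{Step 2: touching points.} In Steps 2 and 3 the constants are independent of $K$ and $K_1$. Let a $C^2$ function $\psi$ touch $\ul_1$ from above at a point with $x\ge0$, and let $(p,\tau)$ maximize $\Phi$ there. If $w=0$, then $\nu(p)=\tau=0$. Taking $\tau$ to be a small multiple of $|w|^{2/(1+\epsilon')}$ at nearby points shows that $\ul_1(z,w)-\ul_1(z,0)$ is at least a positive multiple of $|w|^{2/(1+\epsilon')}$. This is incompatible with $\psi\in C^2$. Thus $w\ne0$, and then $\tau>0$. Put
\[
\Xi=(\tau+p^2A)/\rho^2,\qquad l=\ln(\rho^2/\tau)\ge0.
\]
By (\ref{alpha}), one or two of the operators $\rho\partial_p$, $\rho^2\partial_\tau$, $(\rho+|z|)\partial_z$ applied to $\ell_k$ or $\ln A$ give $O(\eta)$. So $\Phi_\tau=0$ reads
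\begin{equation}\label{crit}
s=\ln\tau-\epsilon'l+O(\epsilon(1+\Xi^2)).
\end{equation}
Suppose that $pA\le c\epsilon'\rho$ with $c$ small. Then $\Xi\le2$, and either $\nu'(p)=0$ or $\tau\ge\rho^2/2$. Hence $\Phi_p\ge4x+\epsilon'\rho-CpA>0$, a contradiction. Therefore $pA>c\epsilon'\rho$ and $\Phi_p=0$. If $x=0$, then $A^3\le C(1+|z|/\rho)$ gives $\Phi_x\ge4p-C\eta\rho/A>0$. So $\ul_1$ would have a convex corner, which is impossible. Thus $x>0$.

\emph{Step 3: the differential inequality.} The function $\psi-\Phi$ has a local minimum jointly in $(Z,p,\tau)$. Evaluate its Hessian on complex combinations of $\partial_z,\partial_w,\partial_p,\partial_\tau$. We obtain a nonnegative Hermitian matrix with diagonal blocks $(\psi_{i\bar j})$ and $-D^2_{p,\tau}\Phi$. The product of their determinants is at least the squared modulus of the determinant of the off-diagonal block. Hence
\[
\det\psi_{i\bar j}\cdot\Phi_{pp}\Phi_{\tau\tau}\ge|\Phi_{zp}\Phi_{w\tau}-\Phi_{z\tau}\Phi_{wp}|^2=\frac{|\Phi_{zp}-\delta\nu'\Phi_{z\tau}|^2}{|w|^2}=\frac{4+O(\eta)}{|w|^2}.
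\]
By differentiation and (\ref{crit}),
\[
-\Phi_{\tau\tau}\le\tau^{-1}\big(1+C\epsilon(1+\Xi^2)\big),\qquad-\Phi_{pp}\le4A\big(1+C\epsilon(1+\Xi^2)+C\delta l\big).
\]
Using (\ref{crit}) again,
\begin{equation}\label{det}
\ln\det\psi_{i\bar j}\ge\ell_1+\ell_2+(\epsilon'-C\delta)l-C\epsilon(1+\Xi^2).
\end{equation}
At the touching point $X\psi=\mathcal E\Phi$, where $\mathcal E=X+\frac12p\partial_p+\tau\partial_\tau$. We have $\mathcal E\rho^2=\rho^2-K$, and $\mathcal E\ell_k$, $\mathcal E\ln A$ are $O(\eta K/\rho^2)$. It follows that
\begin{align*}
(\mathcal E-1)\Gamma&=-\epsilon+\epsilon K\Xi^2(1+O(\eta))+\epsilon'K\Big(\frac{\tau}{\rho^2}+\frac{p}{2\rho}\Big),\\
(1-\mathcal E)(\Phi+\Gamma)&=-\ell_1-\ell_2+\delta\big(\nu-\tfrac12p\nu'\big)(s-\ln\rho^2)+O(\eta K(1+\Xi)).
\end{align*}
Add these to (\ref{det}), and recall that $\delta\le\eta\le\epsilon'/K$. For $K$ large we get
\begin{equation}\label{key}
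E[\psi]\ge\tfrac12\epsilon K\Xi^2+\tfrac12\epsilon'l-C_0\epsilon,
\end{equation}
with $C_0$ independent of $K$. If $\tau+p^2A\ge K$, then $\Xi\ge\frac13$, and $E[\psi]\ge\epsilon$ provided $K\ge18(C_0+1)$. The same bound holds if $\tau\le\tau_0$, for a small $\tau_0=\tau_0(K)$.

In the remaining case, $\Phi_p=\Phi_\tau=0$ give $x=pA+o(1)\sqrt A$ and $e^s=\tau(1+o(1))$ as $\eta\to0$. So $\ell_k=a_k(y)+o(1)$, $Q\le2K$ and $|\hat w|^2\ge\tau_0/2$. If $8r_0^2\le\tau_0$, such a point of $\Omega$ has $\chi=1$.

On $\operatorname{supp}\chi\cap\Omega$ the function $Q$ is bounded in terms of $R_1$. By (\ref{up1}), $\ul_1-u^*-\tilde v\le-\epsilon/16$ there, for $K_1$ large. Since $|c_0|+|c_1|\le C\eta$, we conclude that $\ul_1$ satisfies (\ref{subineq}) in $\Omega$ if $\Lambda$ is large.

\emph{Step 4: gluing.} By (\ref{up2}) and (\ref{low}), there are $c_2,C_2>0$ depending only on $K$ such that
\[
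\ul_1\le u_0-c_2\epsilon(1+|Z|^2)\ \text{ on }\partial\Omega,\qquad\ul_1\ge u_0-C_2\epsilon(1+|Z|^2)\ \text{ on }\partial\Omega'.
\]
Choose a smooth $h\ge c>0$ with $h<c_2(1+|Z|^2)$ on $\partial\Omega$, $h>C_2(1+|Z|^2)$ on $\partial\Omega'$, and $Lh\le-2$ outside $B_{R_1}$. For this, let $h$ be a positive homogeneous function of degree two minus a large constant outside $B_{R_1}$, and extend it inside. This is where $R_1$ is chosen.

We have $E[u_0-\epsilon h]=-\epsilon Lh+O(\epsilon^2)$, and $\chi=1$ on $B_{R_1}\setminus G\Omega'$. So $u_0-\epsilon h$ satisfies (\ref{subineq}) outside $G\Omega'$, for $K_1$ and $\Lambda$ large. Define $\ul=\ul_1$ in $\Omega'$, $\ul=\max(\ul_1,u_0-\epsilon h)$ in $\Omega\setminus\Omega'$, and $\ul=u_0-\epsilon h$ outside $G\Omega$. Finally,
\begin{equation}\label{lat}
u_0+C\eta(1+|Z|^2)\le u^*+C'\eta(1+Q)^2\quad\text{in }\overline\Omega\setminus\Omega',
\end{equation}
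because there $1+Q\ge c\langle z\rangle^{2-C\eta}$ and $u_0-u^*\le C\eta\langle z\rangle^2\ln\langle z\rangle$. All the stated bounds follow.
\end{proof}

\section{The Dirichlet problem on large balls}

We now impose the values of $\ul$ near $\partial B_R$ by a penalty term, and connect to the exact solution $\varphi_\infty=2|Z|^2-2\ln2$ further out. Constants $C_\delta$ may depend on $\delta$ but not on $R$.

Let $\Psi=R^2\Psi_0(Z/R)-2\ln2$. Here $\Psi_0$ is a fixed smooth radial strictly plurisubharmonic function on $\{|Z|\ge1\}$, equal to $2|Z|^2$ for $|Z|\ge100$ and less than $-3|Z|^2$ for $|Z|\le2$. Let $\ul^\sharp=\ul$ in $B_R$ and $\ul^\sharp=\max(\ul,\Psi-e^{-R})$ outside. Then $\ul^\sharp=\ul$ in $B_{2R}$, and $\ul^\sharp=\varphi_\infty-e^{-R}$ outside $B_{100R}$.

In $B_{101R}$, let $\varphi$ be $e^{-R}$ plus the mollification of $\ul^\sharp$ at scale $e^{-R/\delta^2}$. Let $\varphi=\varphi_\infty$ outside $B_{102R}$, and interpolate by a cutoff. Then $\varphi\ge\ul^\sharp+e^{-R}$ and $\|\varphi\|_{C^4(B_{300R})}\le e^{C_\delta R}$.

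Let $P\ge0$ be smooth and radial, with $P=0$ in $B_R$ and $P=e^{C'_\delta R}$ for $R+1\le|Z|\le103R$, where $C'_\delta$ is large. Further out let $P\ge2$, with $P=2$ outside $B_{104R}$. Let $\chi_R$ be a radial cutoff equal to $1$ on $B_{R+4}$ and supported in $B_{2R}$. Consider
\begin{equation}\label{D}
\left\{\begin{aligned}
E[u]&=\chi_RF(Z,u)+P(u-\varphi)+e^{-R}(u-\varphi_\infty)&&\text{in }B_{300R},\\
u&=\varphi_\infty-e^{-R}&&\text{on }\partial B_{300R}.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{dir}
For each datum, (\ref{D}) has an invariant strictly plurisubharmonic solution $u\ge\ul^\sharp$. It depends continuously in $C^{4,1/2}$ on $(v,\lambda)\in C^{2,1/2}\times[0,1]$. It satisfies (\ref{b1})--(\ref{b4}) in $B_{R+3}$, with a larger $C$, and
\begin{equation}\label{pen}
u\le\varphi+e^{-R}\quad\text{for }|Z|\ge R+2.
\end{equation}
\end{lemma}

\begin{proof}
The function $\ul^\sharp$ is a strict viscosity subsolution of (\ref{D}). In $B_{R+1}$ this follows from (\ref{subineq}). For $R+1\le|Z|\le103R$ it follows from $E[\ul^\sharp]\ge-CR^2$ and the size of $P$. Further out $E[\ul^\sharp]=-e^{-R}$, while the right side is at most $-2e^{-R}$.

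Since $\ln\det$ is an infimum of affine functions, being a subsolution amounts to a family of linear inequalities. These hold in the sense of distributions \cite{I}. So a sufficiently fine mollification, patched with $\ul^\sharp$ near the boundary, gives a smooth strict subsolution $\ul'\ge\ul^\sharp$ with the right boundary values.

By Guan's theorem \cite[Theorem 1.1]{G}, a Dirichlet problem for $\det u_{i\bar j}=\psi(Z,u,Du)>0$ with smooth data and a strictly plurisubharmonic subsolution attaining the boundary values has a smooth strictly plurisubharmonic solution above that subsolution. The a priori $C^{2,\alpha}$ estimates involve only two derivatives of $\psi$. By approximation we obtain a solution $u\ge\ul'$ of (\ref{D}) in $C^{4,1/2}$.

By concavity, $u-\ul'$ plus a small constant is a positive strict supersolution of the linearized equation at $u$. So the linearized operator satisfies the maximum principle. By concavity again, there is at most one solution with this property. Invariance follows, and the implicit function theorem gives continuous dependence. Also $|u|\le CR^2$.

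To prove (\ref{pen}), let $\xi\ge0$ be a cutoff equal to a large multiple of $R^2$ on $B_{R+1}$ and to $0$ outside $B_{R+2}$. Suppose that $\max(u-\varphi-\xi)>e^{-R}$. The maximum is attained at an interior point with $|Z|\ge R+1$. If $|Z|\le103R$, then $E[u]\le e^{C_\delta R}$ there. Otherwise $E[u]\le u-\varphi_\infty$. Both contradict (\ref{D}).

It remains to prove the upper bounds in (\ref{b1}) and (\ref{b3}). Note that $\varphi$ satisfies them for $R\le|Z|\le R+3$. Let $k(w)=|w|/(1+|w|)$, and let $w_j$ be the coordinate normal to $\C e_j$. Put
\[
W_0=5+\frac{|Z|^4}{K+|Z|^2}-\sum_{j=0}^3k(w_j),\qquad W_1=2+Q^2-k(\hat w).
\]
Away from the lines, direct computation gives
\begin{align*}
LW_0&\le C-\frac{K|Z|^4}{(K+|Z|^2)^2}-\sum_j\frac{\mathbf 1_{\{|w_j|\le1\}}}{20|w_j|},\\
\mathcal LW_1&\le C(1+Q)-\frac{Q^2}2-\frac{\mathbf 1_{\{|\hat w|\le1\}}}{20|\hat w|},
\end{align*}
with $C$ absolute. Hence, for $K$, $r_0^{-1}$ and $\Lambda$ large,
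\[
(L-\tfrac\Lambda2\chi)W_0\le-1\ \text{ in }\C^2,\qquad(\mathcal L-\tfrac\Lambda2\chi)W_1\le-cW_1\ \text{ in }\Omega.
\]
Let $\mu$ be the maximum of $(u-u_0)/W_0$ on $\overline B_{R+3}$, and suppose that $\mu/\eta$ is large. By (\ref{pen}) it is attained in the interior. Because of the cusp of $k$, it is not attained on a line. On $\operatorname{supp}\chi$ we have $u^*\le u_0+C\eta W_0$. So at the maximum point
\[
\mu LW_0\ge L(u-u_0)\ge E[u]\ge(\Lambda\chi+P)(\mu-C\eta)W_0-C\eta,
\]
a contradiction. This proves (\ref{b1}). The same argument, applied to $(u-u^*)/W_1$ on $\Omega\cap B_{R+3}$, proves the upper bound in (\ref{b3}). It uses (\ref{lin}) in the interior, and (\ref{b1}), (\ref{lat}), (\ref{pen}) on the boundary.
\end{proof}

\section{The fixed point and the blow-up argument}

Given a datum, put $V=u-u^*$. We regard $V$ as a function on $\mathcal K$ by means of the coordinates $(\hat x+iy,\hat w)$. The map
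\[
(v,\lambda)\longmapsto\big(\sigma V,\ \max\{0,\min\{1,\lambda+c_1\}\}\big),\qquad\sigma=\min\{1,\eta/\|V\|_*\},
\]
is continuous. It sends the set of data, which is convex and compact in $C^{2,1/2}\times[0,1]$, into itself. By Schauder's theorem it has a fixed point. At a fixed point, with $\tilde\sigma=\sigma\omega\theta(a_1)$,
\begin{equation}\label{fix}
F=\Lambda(1-\tilde\sigma)\chi V+c_0+c_1\chi_0H,\qquad m_j=\varsigma(|y|/Y)\,m_j[\tilde\sigma V].
\end{equation}

\begin{lemma}\label{lim}
Consider a sequence of fixed points with $\eta\to0$ and $\delta/\eta\to\mu$. After passing to a subsequence, $\lambda$ converges and the following hold.

{\rm(a)} If $Y$ is fixed, then $(u-u_0)/\eta\to W$, where $LW=\lim F/\eta+\mathcal N$ on $\C^2$.

{\rm(b)} Let $y_*\to\infty$ with $y_*\le R/2+1$. Use the variables $t=\ln(y^2/y_*^2)<1$ and $(\hat x,\hat w)$. Then $V/\eta\to V_\infty$, $m_j/\eta\to\bar m_j$, $\tilde\sigma\to\bar\sigma(t)$, and
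\[
(L'-\partial_t)V_\infty=\Lambda(1-\bar\sigma)\chi'V_\infty+\sum\bar m_jH_j+\bar c+\mathcal N,
\]
where $\bar c=\lim\big(c_0-\frac12(\kappa-1)\big)/\eta$.

The convergence is in $L^1_{loc}$, and locally in $C^3$ on $\mathcal K$ and off the lines. Apart from a logarithmic pole on the lines, the limits have polynomial growth, uniformly in $t$. If $\mu=0$, there is no pole and $\mathcal N=0$. Suppose that $\mu>0$, and in case {\rm(b)} that $e^{a_1(y_*)}\to g>0$; in case {\rm(a)} put $g=1$. Then $\mathcal N$ is the measure on the lines with density $\pi\mu\,\nu(\sqrt g\,\hat x)$.
\end{lemma}

\begin{proof}
Take a point with $|Z|<R$ which lies off the lines or has $|z|<4r_1$. Pass to $U=-t\,u(Z/\sqrt{-t})$ near $t=-1$, and freeze $a_1,a_2$ at that point. After the linear change of variables given by the frozen values, (\ref{b1})--(\ref{b3}) show that $U$ is within $O(\eta)$ of $u_0$, up to a pluriharmonic function and a linear function of $t$. By (\ref{fix}), Lemma \ref{small} applies. Hence $V/\eta$ is locally bounded in the $C^{3,1/2}$ version of $\|\cdot\|_*$, and $N=O(\eta^2)$ there.

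The bounds (\ref{b1})--(\ref{b3}) also give the growth and the $L^1_{loc}$ convergence. In case (b) the coefficients of $\mathcal L$ converge to those of $L'-\partial_t$. So (\ref{lin}) yields the limit equations, where $\mathcal N=\lim N/\eta$ is a nonnegative measure on the lines.

Let $\psi\ge0$ be a test function on the line. Let $M(s)$ be the integral of $\psi$ against the mean of the limit over the circle $\ln|\hat w|^2=s$. Integrating the limit equation over $\{\ln|\hat w|^2<s\}$ gives $\pi M'(s)\to\int\psi\,d\mathcal N$ as $s\to-\infty$. The lower bound in (\ref{b3}) therefore shows that the density of $\mathcal N$ is at most $\pi\mu\,\nu(\sqrt g\,\hat x)$. In particular $\mathcal N=0$ if $\mu=0$.

Now let $\mu>0$. We prove the reverse inequality. Fix $x_1>0$ such that $p=gx_1$ satisfies $b:=\nu'(p)\ge c>0$ along the sequence. For $\vartheta\in\mathbb R$ consider the holomorphic curve
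\[
w(z)=\sqrt\delta\,\exp\Big\{i\vartheta-\frac{\alpha_2(z)}2-\frac{2(z-x_1)}{\delta b}\Big\},\qquad x\ge x_1,\quad|z|\le R+2.
\]
It lies in $\Omega'$, and the function
\[
f(z)=u(z,w(z))-\kappa q-4\big(p-\nu(p)/b\big)(x-x_1)
\]
is subharmonic. On the line $x=x_1$, (\ref{b3}) gives
\[
f\le f_0(y)+C\eta,\qquad f_0=-a_1-a_2+2e^{a_1}x_1^2,
\]
and $|f_0(y')-f_0(y)|\le C\eta\,|\ln(\langle y'\rangle/\langle y\rangle)|$.

On the arc $|z|=R+2$ we use (\ref{pen}). For small $\delta$ the mollification scale is much less than $|w(z)|$. At points within this scale of the curve, and for all parameters $(p',\tau)$ in $\Phi$,
\[
s\le1+C\eta\ln\rho-\frac{4(x-x_1)_+}{\delta b}.
\]
By convexity $p'-\nu(p')/b\le p-\nu(p)/b$. Hence
\[
\Phi-\kappa q\le4\big(p-\nu(p)/b\big)(x-x_1)_++(4p'x_1-p'^2)+(e^s-\Gamma)+|\ell_1|+|\ell_2|,
\]
and so $f\le C\ln R$ on the arc.

Compare $f$ with the Poisson extension of $f_0$. For bounded $x$ and $|y|\le0.9R$, the arc has harmonic measure $O(1/R)$, so $f\le f_0(y)+o(1)$. Fix $T>0$ and take $x=x_1+Tb/4$. As $\vartheta$ is arbitrary, on a circle $\ln|\hat w|^2=-T/\delta+O(|\ln\delta|)$ we have
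\[
u\le\kappa q+f_0(y)+(pb-\nu(p))T+o(1).
\]
On the circle $|\hat w|=\delta$, on the other hand, (\ref{b3}) gives
\[
u\ge\kappa q-a_1-a_2+2gx^2-o(1)\ge\kappa q+f_0(y)+pbT-o(1).
\]
The circle means of $u$ are convex in $\ln|\hat w|^2$. So their slope at $|\hat w|=\delta$ is at least $\delta(\nu(p)-o(1))$. For a given $x$ with $\nu(gx)>0$, solve for $x_1$ and let $T\to0$. We obtain
\begin{equation}\label{flux}
\int_{|\hat w|<\delta}e^{-a_2}u_{w\bar w}\,dA(\hat w)\ge\pi\delta\big(\nu(gx)-o(1)\big).
\end{equation}
For every $\epsilon''>0$ we have $N\ge(1-\epsilon'')e^{-a_2}u_{w\bar w}-C(\epsilon'')$, and the disc has area $\pi\delta^2$. Fatou's lemma now gives the required lower bound for $\mathcal N$.
\end{proof}

\begin{proposition}\label{exact}
There are $Y$ and $M$ with the following property. If $\delta$ is small, $\eta=M\delta$ and $R\ge1/\delta$, then the solution $u$ at any fixed point satisfies
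\begin{equation}\label{eqR}
E[u]=c_0+e^{-R}(u-\varphi_\infty)\quad\text{in }B_{R/5}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that, for some $Y$, we have $\sigma=1$ whenever $\eta$ and $\delta/\eta$ are small enough. Suppose not. Then for each large $Y$ there is a sequence of fixed points with $\sigma<1$, $\eta\to0$ and $\mu=0$.

Let $W$ be its limit from Lemma \ref{lim}(a). On $\operatorname{supp}\chi^\circ$, the limit of $V/\eta$ equals $W$ in $B_Y$ and differs from $W$ by $O(|Z|^2)$ outside. Lemma \ref{coer} gives
\[
\|W\|\le C\big\||Z|^2\mathbf 1_{\{|Z|\ge Y\}}\big\|\le Ce^{-Y^2/3}.
\]
By interior estimates for the linear equation, $W$ and $X^iD^\beta W$, $i+|\beta|\le3$, are $O(e^{-Y^2/5})$ in $B_{Y/2}$. So is $\lim c_0/\eta$.

Choosing one late member from each sequence, we get a new sequence with $Y\to\infty$, $\eta\to0$, $\delta/\eta\to0$ and $c_0/\eta\to0$. Along it, $V/\eta$ tends to zero on $B_{Y/2}$ away from the lines, and in the norm $\|\cdot\|_*$ on $\mathcal K\cap B_{Y/2}$. Since $\|V\|_*>\eta$, some $|X^iD^\beta V|$ exceeds $\eta$ at a point of $\mathcal K$ of height $y_*\ge Y/3$.

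Apply Lemma \ref{lim}(b) there. We have $\bar c=0$ and $\mathcal N=0$, and $\|V_\infty(t)\|$ is bounded. If $Y/y_*\to0$, then (\ref{fix}) and Lemma \ref{coer} give
\[
\frac d{dt}\|V_\infty\|^2\le-\frac12\|V_\infty\|^2\quad\text{for all }t<1,
\]
so $V_\infty=0$. Otherwise, along a subsequence, $V_\infty=0$ for very negative $t$, and $\frac d{dt}\|V_\infty\|^2\le C\|V_\infty\|^2$ again gives $V_\infty=0$. This contradicts the $C^3$ convergence and proves the claim. We fix such a $Y$ and a large $M$, and set $\eta=M\delta$.

\emph{Step 2.} We claim that $a_1<\frac14$ for $|y|\le R/4$ when $\delta$ is small. Otherwise take a sequence with $\delta\to0$, and let $y_*\le R/4$ be the first height at which $a_1=\frac14$. Then $y_*\to\infty$. In Lemma \ref{lim}(b) we have $\mu=1/M$, $g=e^{1/4}$, and $\bar\sigma=1$ for $t<0$. Since $L'H_1=0$, testing the limit equation against $H_1$ gives
\[
\frac d{dt}(V_\infty,H_1)=-\bar m_1\|H_1\|^2-c\int\nu(\sqrt g\,x)(2x^2-1)e^{-x^2}dx,\qquad c>0.
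\]
The last integral equals $\int\sqrt g\,x\,\nu'(\sqrt g\,x)e^{-x^2}dx>0$, and $(V_\infty,H_1)$ is bounded. Hence $\int_{-T}^0\bar m_1\,dt<0$ for large $T$. As $\dot a_1=m_1$, this means that $a_1(y_*e^{-T/2})>\frac14$ for small $\delta$, contrary to the choice of $y_*$.

\emph{Step 3.} We claim that $c_1=0$ when $\delta$ is small. At a fixed point, $c_1>0$ forces $\lambda=1$, and $c_1<0$ forces $\lambda=0$. Along any sequence with $\delta\to0$, Lemma \ref{lim}(a) gives
\[
LW=\lim\,(c_0+c_1\chi_0H)/\eta+\mathcal N.
\]
Since $LH=0$ and $(1,H)=0$, testing against $H$ gives
\[
(\chi_0H,H)\lim c_1/\eta=-c\,I(\nu),\qquad c>0.
\]
By (\ref{sign}), $\lim c_1/\eta$ is negative if $\lambda=1$ and positive if $\lambda=0$. Both cases are therefore impossible.

By these three steps and (\ref{fix}), $F=c_0$ in $B_{R/5}$.
\end{proof}

\section{Second order estimates and entire solutions}

We fix a small $\delta$ and keep the solutions of Proposition \ref{exact}. In this section the constants may depend on $\delta$, but not on $R$.

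\begin{lemma}\label{c2}
On each compact subset of $\C^2$, $\Delta u$ is bounded as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal M=u^{i\bar j}\partial_i\partial_{\bar j}-X$. We have $\Delta(Xu-u)=X\Delta u$. So the computation of \cite{Y}, with flat background metric, gives
\begin{equation}\label{yau}
\mathcal M\Delta u\ge\Delta(E[u]),\qquad\mathcal M\ln\Delta u\ge\frac{\Delta(E[u])}{\Delta u}.
\end{equation}

We first prove a rough bound. Outside $B_{104R}$ we have $|u-\varphi_\infty|\le e^{-R}$. Lemma \ref{small}, applied to $U$ near $t=-1$, gives $\Delta u\le C$ for $199R\le|Z|\le201R$. The right side of (\ref{D}) has the form $c(Z)u-f(Z)$, with $c\ge e^{-R}$ and $\|c\|_{C^2}+\|f\|_{C^2}\le e^{CR}$. Let $M_0$ be the maximum of $\Delta u$ on $\overline B_{200R}$. By interpolation, $|Du|\le CR^2(1+\sqrt{M_0})$ there. At an interior maximum point, (\ref{yau}) gives
\[
0\ge e^{-R}M_0-e^{CR}(1+\sqrt{M_0}).
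\]
Thus in all cases
\begin{equation}\label{rough}
\Delta u\le e^{CR}\quad\text{in }B_{200R}.
\end{equation}

Next, $\Delta u\le C$ in $\overline B_{R/6}\setminus G\Omega'$. This follows from (\ref{b1}), (\ref{b2}), (\ref{eqR}) and Lemma \ref{small}. For a point $Z_0$ with $|Z_0|\ge1$, the lemma is applied to $U$ in a cylinder of fixed size with top center $(Z_0/|Z_0|,-|Z_0|^{-2})$.

It remains to treat $\Omega'\cap B_{R/6}$. Put
\[
\Theta=\Big(\kappa-\frac{p_0}R\Big)q+p_0|x|-\Re\sqrt{p_0^{-2}+|x|+iy}+\ln(1+|Z|^2).
\]
This function has a convex corner along $x=0$. Elsewhere in $\Omega'$ it satisfies $\Theta_{i\bar j}\ge(1+|Z|^2)^{-2}\delta_{ij}$ and $X\Theta-\Theta\le C\langle z\rangle^{1/2}$. By (\ref{b4}),
\begin{equation}\label{gap}
u-\Theta\ge c\big(\langle z\rangle^{1/2}+|z|^2/R\big)-C\quad\text{in }\Omega'\cap B_{R/6}.
\end{equation}
Consider $J=\ln\Delta u-A_0(u-\Theta)$, with $A_0$ large and independent of $R$. By (\ref{rough}), (\ref{gap}) and the previous paragraph, $J\le C$ on the boundary of $\Omega'\cap B_{R/6}$.

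An interior maximum of $J$ cannot lie on $x=0$. By (\ref{gap}) we may assume $\Delta u\ge1$ at such a maximum. Then (\ref{eqR}) and (\ref{yau}) give
\[
u^{i\bar j}\Theta_{i\bar j}+X(u-\Theta)\le3,
\]
where
\[
X(u-\Theta)=\ln\det u_{i\bar j}+(u-\Theta)-E[u]-(X\Theta-\Theta).
\]
In dimension two, $\Delta u=\det u_{i\bar j}\cdot\sum u^{k\bar k}$. Hence at this point
\[
\ln\Delta u\le\ln\det u_{i\bar j}+u^{i\bar j}\Theta_{i\bar j}+2\ln(1+|Z|^2)\le C\langle z\rangle^{1/2}-(u-\Theta).
\]
By (\ref{gap}), $J\le C$ there as well. Since $u-\Theta$ is locally bounded above by (\ref{b1}), the lemma follows.
\end{proof}

{\bf Proof of Theorem \ref{t2}:}

By (\ref{b1}), (\ref{b2}), (\ref{b4}) and Lemma \ref{c2}, $u$ is bounded in $C^{1,\alpha}_{loc}$ as $R\to\infty$. By (\ref{eqR}), $\ln\det u_{i\bar j}$ is then bounded in $C^\alpha_{loc}$. A bound for the Laplacian and a positive H\"older continuous determinant give interior $C^{2,\alpha}$ estimates \cite{YW2}, and Schauder theory gives all higher ones. Along a subsequence, $u-c_0$ therefore converges locally smoothly to a strictly plurisubharmonic function $u_\delta$ on $\C^2$ with $E[u_\delta]=0$. This is equation (\ref{cx}).

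Since $\eta=M\delta$, the growth bounds follow from (\ref{b1}), (\ref{b2}) and (\ref{b4}). The convergence to $|Z|^2$ off the lines follows from the first paragraph of the proof of Lemma \ref{lim}, which is uniform in $R$.

Finally, fix a real $x$ with $\nu_0(x),\nu_1(x)\ge2$. Inequality (\ref{flux}) holds along every sequence with $\delta\to0$ and $R\ge1/\delta$. Hence, for small $\delta$,
\[
\int_{|w|<\delta}(u_\delta)_{w\bar w}(x,w)\,dA(w)\ge\pi\delta.
\]
So $\Delta u_\delta\ge1/\delta$ at some point of this disc. \qed

\medskip
{\bf Proof of Theorem \ref{t1}:}

For small $\delta$, $\Delta u_\delta$ is close to $2$ at some points and at least $1/\delta$ at another. So $u_\delta$ is not a quadratic polynomial. For $n>2$, take $u_\delta(z_1,z_2)+|z_3|^2+\dots+|z_n|^2$. \qed

\end{document}
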